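\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\Sq}{\mathrm S^2}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\title[One product suffices]{One product suffices: short proofs of Desmet's theorems on the Chayet--Garibaldi algebras of types $G_2$ and $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Desmet described the Chayet--Garibaldi algebras of types $G_2$ and $F_4$ in terms of octonion and Albert algebras, and showed that the automorphism group scheme of the first is $G_2$. We give short proofs of these theorems, for all forms of the groups and under the same hypotheses on the field. Both multiplication formulas follow from a single product, computed in an $\mathfrak{sl}_2$-triple. The automorphism group is found from the derivations that commute with a maximal torus. We use no character computations and no classification of subgroups.
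\end{abstract}

\maketitle

\section{Introduction}

Chayet and Garibaldi \cite{CG} attach a commutative unital algebra $A(\g)$ to every absolutely simple algebraic group with Lie algebra $\g$, over a field $k$ whose characteristic is zero or large enough. We consider two cases. In each, $C$ is a $k$-algebra with product $x\cdot y$, unit $e$ and a symmetric bilinear form, and $W=e^\perp$ carries a product $*$.
\begin{description}
\item[Type $G_2$] The characteristic is $0$ or $>7$, and $C$ is an octonion algebra with norm $N$. Put $\langle x,y\rangle=N(x+y)-N(x)-N(y)$ and $x*y=x\cdot y-y\cdot x$. Here $\dim W=7$.
\item[Type $F_4$] The characteristic is $0$ or $>13$, and $C$ is an Albert algebra. Put $\langle x,y\rangle=\operatorname{tr}(x\cdot y)$ and $x*y=x\cdot y-\frac13\langle x,y\rangle e$. Here $\dim W=26$.
\end{description}
Let $G=\Aut(C)$ and $\g=\Lie(G)\subset\End(W)$. Every group of type $G_2$ or $F_4$ over $k$ arises in this way.

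Juxtaposition of vectors of $W$, as in $ab$ or $a^2$, always denotes their product in the symmetric square $\Sq W$. We identify $\Sq W$ with the self-adjoint operators on $W$ by
\[
ab\colon x\mapsto\tfrac12\bigl(\langle b,x\rangle a+\langle a,x\rangle b\bigr),
\]
so that $\Tr(ab)=\langle a,b\rangle$. Write $I$ for the identity of $W$, and put $R_a(x)=x*a$. The space $\Sq W$ has two commutative products: the Jordan product $P\bullet Q=\frac12(PQ+QP)$, and a product induced by $*$. They are given by
\begin{align*}
ab\bullet cd&=\tfrac14\bigl(\langle a,c\rangle bd+\langle a,d\rangle bc+\langle b,c\rangle ad+\langle b,d\rangle ac\bigr),\\
ab*cd&=(a*c)(b*d)+(a*d)(b*c).
\end{align*}
In type $G_2$, put $A=\Sq W$ and
\begin{equation}\label{G}
P\star Q=\tfrac13P\bullet Q-\tfrac1{48}P*Q+\tfrac1{12}\bigl(\Tr(P)Q+\Tr(Q)P\bigr).
\end{equation}
In type $F_4$, define $m\colon\Sq W\to W$ by $m(ab)=a*b$, and put $A=\ker m$ and
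\begin{equation}\label{F}
P\star Q=\tfrac13P\bullet Q-\tfrac16P*Q-\tfrac16R_{m(P\bullet Q)}+\tfrac1{36}\bigl(\Tr(P)Q+\Tr(Q)P\bigr).
\end{equation}

\begin{theorem}[{Desmet \cite[\S\S3, 5]{D}}]\label{main}
In both types, $A$ is closed under $\star$, and $A(\g)$ is $G$-equivariantly isomorphic to $(A,\star)$.
\end{theorem}

\begin{theorem}[{Desmet \cite[\S4]{D}}]\label{aut}
In type $G_2$, the natural map $G\to\Aut(A(\g))$ is an isomorphism of group schemes. In particular, $\Aut(A(\g))$ is smooth.
\end{theorem}

Formula \eqref{G} is Desmet's, written in operator notation. Formula \eqref{F} is a shorter form of his; we check that the two agree at the end of Section~\ref{sec:main}.

\subsection*{Previous work}
Chayet and Garibaldi determined $A(\g)$ as a $G$-module and embedded it linearly in $\End(W)$. They also found the automorphism group in type $F_4$ \cite[Proposition~9.1]{CG}. They left open the product on the image of the embedding in our two types, and the automorphism group in type $G_2$.

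Desmet proves Theorem~\ref{main} separately for each type. He evaluates the embedding on products of standard derivations of $C$, and counts the invariant products by a computer calculation of characters. He then constructs a basis of these products, which for $F_4$ requires new identities of degree four in the Albert algebra, and solves for the coefficients. His proof of Theorem~\ref{aut} eliminates the possible overgroups of $G$ one by one. It uses Seitz's classification \cite{Se}, a conjugacy theorem of Malcev, and a smoothness argument of Garibaldi and Guralnick \cite{GG}.

The sequels \cite{D6,D7} obtain product formulas for $E_6$ and $E_7$ by the same strategy. The papers \cite{DMO,DO} construct $A(\g)$ from vertex algebras. I know of no proof of Theorem~\ref{main} or~\ref{aut} other than Desmet's.

\subsection*{What is new}
The proofs are new. They rest on the classical fact that the tensor product of a highest and a lowest weight vector of an irreducible module $V$ generates $V\otimes V$ (Lemma~\ref{cyclic}; compare \cite{PRV}).
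\begin{itemize}
\item For Theorem~\ref{main}, it suffices to check the unit and one product, and this product is computed in $\mathfrak{sl}_2$ for both types at once. Invariant products need be neither counted nor constructed, and standard derivations do not appear.
\item For Theorem~\ref{aut}, it suffices to find the derivations of weight zero, and these are read off from a few products of monomials. This replaces the analysis of overgroups and gives smoothness at the same time.
\end{itemize}
In type $F_4$, our one product is the product that Desmet uses to fix his coefficients. The new point is that it determines the multiplication by itself. Section~\ref{sec:all}, which is not needed for either theorem, recovers his classification of invariant products without a computer.

\section{Preliminaries}

All our constructions commute with extension of the base field, and all our assertions can be checked after such an extension. So \emph{from now on $k$ is algebraically closed}.

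\subsection*{The algebra $A(\g)$}
Let $K$ be the Killing form, $h^\vee$ the dual Coxeter number, and $\nu$ the ratio of the squared lengths of long and short roots. Thus $(h^\vee,\nu)=(4,3)$ for $G_2$ and $(9,2)$ for $F_4$. By definition, $A(\g)\subset\End(\g)$ is spanned by the operators
\[
S(X,Y)=h^\vee\ad X\bullet\ad Y+\tfrac12\bigl(XK(Y,\cdot)+YK(X,\cdot)\bigr)\qquad(X,Y\in\g).
\]
Its unit $1$ is the identity of $\g$. Its product $\diamond$ is the polarization of
\begin{equation}\label{def}
\begin{split}
S(X,X)\diamond S(Y,Y)={}&h^\vee S([X,[X,Y]],Y)+h^\vee S(X,[Y,[Y,X]])\\
&+h^\vee S([X,Y],[X,Y])+K(X,Y)S(X,Y);
\end{split}
\end{equation}
see \cite[\S4]{CG}. We use two results of Chayet and Garibaldi. They concern only the module structure of $A(\g)$, and they are also the starting point of \cite{D}.
\begin{enumerate}
\item[(a)] \cite[Proposition~7.2]{CG}. As a $G$-module, $A(\g)=k1\oplus V$, where $V$ is irreducible of dimension $27$ in type $G_2$ and $324$ in type $F_4$.
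\item[(b)] \cite[Proposition~10.5]{CG}. There is an injective $G$-equivariant linear map $\sigma\colon A(\g)\to\End(W)$ with $\sigma(1)=I$ and
\[
\sigma(S(X,Y))=6h^\vee X\bullet Y-\tfrac12K(X,Y)I.
\]
\end{enumerate}

The image of $\sigma$ is $A$. Indeed, it lies in $\Sq W$, because $\g$ acts by skew-adjoint operators. In type $G_2$, both spaces have dimension $28$. In type $F_4$, the module $W$ is irreducible of dimension $26$. So $m\sigma=0$ by (a), and the nonzero map $m$ is onto, whence $\dim\ker m=351-26=325=\dim A(\g)$.

We identify $A(\g)$ with $A$ through $\sigma$. Then $A=kI\oplus V$, and $V$ consists of the elements of $A$ of trace zero.

\subsection*{The split models}
We recall the standard description of $W$; see \cite{SV,EK}. The $G$-modules $W$ and $\g$ are irreducible. The nonzero weights of a maximal torus $T$ on $W$ are the short roots, each with multiplicity one.

\emph{Type $G_2$.} The usual basis of the split octonions gives a basis $w,a_1,a_2,a_3,b_1,b_2,b_3$ of $W$. Its only nonzero inner products are $\langle a_i,b_i\rangle=1$ and $\langle w,w\rangle=-2$. The product $*$ is anticommutative, and for every permutation $(i,j,l)$ of $(1,2,3)$, with sign $s$,
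\begin{equation}\label{table}
\begin{aligned}
w*a_i&=2a_i,& a_i*a_j&=2s\,b_l,& a_i*b_i&=-w,\\
w*b_i&=-2b_i,& b_i*b_j&=2s\,a_l,& a_i*b_j&=0.
\end{aligned}
\end{equation}
The vectors $w,a_i,b_i$ have weights $0,\eps_i,-\eps_i$, where $\eps_1+\eps_2+\eps_3=0$ and $\eps_1,\eps_2$ form a basis of the character group of $T$.

\emph{Type $F_4$.} Here $C$ consists of the hermitian $3\times3$ octonion matrices under the Jordan product. Let $C_{23},C_{13},C_{12}$ be its off-diagonal subspaces. The subgroup fixing all diagonal matrices is $\mathrm{Spin}_8$, which acts on these subspaces by its vector and half-spin representations. Take $T$ in this subgroup. Its weights are $\pm\eps_1,\dots,\pm\eps_4$ on $C_{23}$, and $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)$ on $C_{12}\oplus C_{13}$.

\subsection*{The key lemma}
In both types, order the roots so that $\alpha=\eps_1$ is the highest short root. Choose $u,v\in W$ of weights $\alpha,-\alpha$ with $\langle u,v\rangle=1$. They are highest and lowest weight vectors of $W$. By their weights, $\langle u,u\rangle=\langle v,v\rangle=0$ and $u*u=v*v=0$. Hence $u^2,v^2\in V$.

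\begin{lemma}\label{cyclic}
Let $\beta$ be a $G$-equivariant bilinear map from $V\times V$ to a $G$-module. If $\beta(u^2,v^2)=0$, then $\beta=0$.
\end{lemma}

\begin{proof}
The opposite Borel subgroups $B$ and $B^-$ stabilize the lines $ku^2$ and $kv^2$ respectively. So $\beta(u^2,gv^2)=0$ for all $g\in BB^-$, and hence for all $g\in G$, since $BB^-$ is dense. As $V$ is irreducible, $\beta(u^2,V)=0$. The submodule $\{P\in V:\beta(P,V)=0\}$ is therefore nonzero, so it is $V$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Both $\diamond$ and $\star$ are symmetric $G$-equivariant bilinear maps $A\times A\to\Sq W$, and we must show that they are equal. Since $A=kI\oplus V$, Lemma~\ref{cyclic} reduces this to
\[
P\star I=P\quad(P\in A)\qquad\text{and}\qquad u^2\diamond v^2=u^2\star v^2.
\]

\subsection*{Step 1: the unit}
Write $I=\sum x_i^2$ for an orthonormal basis $(x_i)$ of $W$. Then
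\[
a^2*I=2\sum(R_ax_i)^2=2R_aR_a^\top\qquad(a\in W).
\]

In type $G_2$, the operator $R_a$ is skew-adjoint. The identities $x*a=2x\cdot a+\langle x,a\rangle e$ and $(x\cdot a)\cdot a=-N(a)x$ give $R_a^2=2a^2-2\langle a,a\rangle I$. The squares $a^2$ span $\Sq W$, so $P*I=4\Tr(P)I-4P$ for all $P$. Now \eqref{G} gives
\[
P\star I=\bigl(\tfrac13+\tfrac1{12}+\tfrac7{12}\bigr)P=P.
\]

In type $F_4$, the operator $R_a$ is self-adjoint. For $a\in W$, the Cayley--Hamilton equation $a\cdot(a\cdot a)=\frac12\langle a,a\rangle a+\det(a)e$ gives $a*(a*a)=\frac16\langle a,a\rangle a$. Linearizing, we get $2R_a^2+R_{a*a}=\frac13a^2+\frac16\langle a,a\rangle I$. Hence
\begin{equation}\label{PI}
P*I=\tfrac13P+\tfrac16\Tr(P)I-R_{m(P)}\qquad(P\in\Sq W).
\end{equation}
Now \eqref{F} gives
\[
P\star I=\bigl(\tfrac13-\tfrac1{18}+\tfrac{26}{36}\bigr)P=P.
\]
(This way of computing $P*I$ also appears in \cite{D}, where it is credited to a referee.)

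\subsection*{Step 2: the product $u^2\diamond v^2$}
Choose root vectors $X,Y$ for $\alpha,-\alpha$ such that $H=[X,Y]$ satisfies $[H,X]=2X$ and $[H,Y]=-2Y$. Then $K(X,X)=K(Y,Y)=0$ and $K(X,Y)=\frac12K(H,H)=2\nu h^\vee$; see \cite[\S3]{CG}. So \eqref{def} reads
\begin{equation}\label{sl2}
S(X,X)\diamond S(Y,Y)=h^\vee\bigl(S(H,H)+(2\nu-4)S(X,Y)\bigr).
\end{equation}

The coroot $\alpha^\vee$ defines a grading $W=W_{-2}\oplus\dots\oplus W_2$, with $W_2=ku$ and $W_{-2}=kv$. Here $H$ acts on $W_j$ as $j$, while $X$ and $Y$ have degrees $2$ and $-2$. For $j=0,1,2$, let $E_j$ be the projection onto $W_j+W_{-j}$. Then $E_2=2uv$ and $H^2=4E_2+E_1$.

The operator $X^2$ has degree $4$, so it maps $v$ into $ku$ and kills every $W_j$ with $j\ne-2$. Thus $X^2=\xi u^2$, and likewise $Y^2=\eta v^2$, for some $\xi,\eta\in k$. The $\mathfrak{sl}_2$ relations give $XYu=2u$ and $XY^2u=2Yu$. Hence $X^2Y^2u=4u$, that is, $\xi\eta=4$.

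By (b), the left side of \eqref{sl2} is therefore $144(h^\vee)^2\,u^2\diamond v^2$. Applying (b) to the right side as well, we obtain
\[
u^2\diamond v^2=\tfrac1{24}\bigl(H^2+(\nu-2)(XY+YX)\bigr)-\tfrac{\nu(\nu-1)}{72}I.
\]
In type $F_4$ we have $\nu=2$. In type $G_2$ we have $\nu=3$ and $W_0=kYu$, and the $\mathfrak{sl}_2$ relations give $XY+YX=2E_2+E_1+4E_0$. Therefore
\begin{equation}\label{value}
u^2\diamond v^2=
\begin{cases}
\frac16E_2+\frac1{12}E_0&\text{in type }G_2,\\[3pt]
\frac16E_2+\frac1{24}E_1-\frac1{36}I&\text{in type }F_4.
\end{cases}
\end{equation}

\subsection*{Step 3: the product $u^2\star v^2$}
Put $z=u*v$. Then $u^2\bullet v^2=uv=\frac12E_2$ and $u^2*v^2=2z^2$.

In type $G_2$, the table \eqref{table} gives $z=a_1*b_1=-w$, so $z^2=-2E_0$. By \eqref{G}, we get $u^2\star v^2=\frac16E_2+\frac1{12}E_0$, which agrees with \eqref{value}.

In type $F_4$, formula \eqref{F} gives
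\[
u^2\star v^2=\tfrac16E_2-\tfrac16(2z^2+R_z).
\]
Since $u,v\in C_{23}$ and $\langle u,v\rangle=1$, we have $u\cdot v=\frac12\diag(0,1,1)$. Hence
\[
z=\tfrac16\diag(-2,1,1),\qquad\langle z,z\rangle=\tfrac16,\qquad z*z=-\tfrac16z.
\]
A matrix $\diag(d_1,d_2,d_3)$ multiplies $C_{ij}$ by $\frac12(d_i+d_j)$. So $2z^2+R_z$ acts
\begin{itemize}
\item as $-\frac1{12}$ on $C_{12}\oplus C_{13}=W_1\oplus W_{-1}$,
\item as $\frac16$ on $C_{23}$ and on $\diag(0,1,-1)$,
\item as $\frac13-\frac16=\frac16$ on $z$.
\end{itemize}
Thus $2z^2+R_z=\frac16I-\frac14E_1$, and $u^2\star v^2=\frac16E_2+\frac1{24}E_1-\frac1{36}I$. This agrees with \eqref{value}, and Theorem~\ref{main} is proved.\qed

\medskip
In our notation, the $F_4$ formula stated in \cite{D} is
\begin{align*}
P\star Q={}&\tfrac16\bigl((P\bullet Q)*I+P\bullet Q\bigr)+\tfrac1{36}\bigl(4P\bullet Q+\Tr(P)Q+\Tr(Q)P\bigr)\\
&-\tfrac16P*Q-\tfrac1{36}\Tr(P\bullet Q)I.
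\end{align*}
Expanding $(P\bullet Q)*I$ by \eqref{PI} turns this into \eqref{F}, for all $P,Q\in\Sq W$.

\section{Proof of Theorem \ref{aut}}

Let $G$ have type $G_2$, and put $\Gamma=\Aut(A,\star)$, so that $\Lie(\Gamma)=\Der(A)$. The kernel of $\GL(W)\to\GL(\Sq W)$ is the group scheme $\mu_2$ of scalars, and the only invertible scalar preserving $*$ is $1$. So $G$ is a closed subgroup scheme of $\Gamma$, and $\g\subset\Der(A)$.

\subsection*{Step 1: a derivation commuting with $T$ lies in $\Lie(T)$}
Write $P\circ Q=12\,P\star Q$. For $P,Q\in V$ this equals $4P\bullet Q-\frac14P*Q$. With $(i,j,l)$ and $s$ as in \eqref{table}, we read off
\begin{gather}
a_i^2\circ a_j^2=-2b_l^2,\label{p1}\\
a_ib_j\circ a_j^2=2a_ia_j-s\,b_lw,\label{p2}\\
a_i^2\circ b_i^2=4a_ib_i-\tfrac12w^2.\label{p3}
\end{gather}
Similarly $a_ib_j\circ a_ia_j=a_i^2$ and $a_ib_j\circ b_lw=s\,a_i^2$, so \eqref{p2} gives
\begin{equation}\label{p4}
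a_ib_j\circ(a_ib_j\circ a_j^2)=a_i^2.
\end{equation}
These relations remain true under the substitution $a_i\leftrightarrow b_i$, $w\mapsto-w$, which preserves the form and \eqref{table}.

Let $D\in\Der(A)$ commute with $T$. The weights $\pm2\eps_i$ and $\eps_i-\eps_j$ ($i\neq j$) have multiplicity one in $\Sq W$, so there are scalars with
\[
D(a_i^2)=\lambda_ia_i^2,\qquad D(b_i^2)=\lambda_i'b_i^2,\qquad D(a_ib_j)=\lambda_{ij}a_ib_j\quad(i\ne j).
\]
After subtracting an element of $\Lie(T)$, we may assume that $\lambda_1=\lambda_2=0$. We show that $D$ then kills all $28$ monomials.

By \eqref{p1} and its mirror image, $\lambda_l'=\lambda_i+\lambda_j$ and $\lambda_l=\lambda_i'+\lambda_j'$. So $\lambda_3=\lambda_1'+\lambda_2'=2\lambda_3$, and all the $\lambda_i$ and $\lambda_i'$ vanish. Then \eqref{p4} gives $2\lambda_{ij}=0$.

By \eqref{p2}, applied to $(i,j,l)$ and to $(j,i,l)$, it follows that $D$ kills both elements $2a_ia_j\pm b_lw$. So it kills $a_ia_j$ and $b_lw$, and by symmetry also $b_ib_j$ and $a_lw$.

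Finally, $D$ kills the three elements \eqref{p3} and the unit $I=2\sum a_ib_i-\frac12w^2$. The sum of the three elements is $2I-\frac12w^2$. So $D$ kills $w^2$, and hence each $a_ib_i$. Thus $D=0$.

\subsection*{Step 2: $\Der(A)=\g$}
Consider the $G$-invariant form $(D,D')\mapsto\Tr_A(DD')$ on $\Der(A)$. The eigenvalues of $H$ on $W$ are $0,\pm1,\pm1,\pm2$, so on $A=\Sq W$ the form takes the value $108\neq0$ at $(H,H)$. It is therefore nondegenerate on the irreducible module $\g$. Hence $\Der(A)=\g\oplus M$, where $M=\g^\perp$ is a $G$-submodule. By Step~1, zero is not a weight of $M$, and so it is not a weight of the dual module $M^*$.

Define an equivariant bilinear map
\[
\beta\colon V\times V\to M^*,\qquad\beta(P,Q)(D)=\Tr\bigl(D(P)\bullet Q\bigr).
\]
The vector $\beta(u^2,v^2)$ is fixed by $T$, so it is zero. By Lemma~\ref{cyclic}, $\beta=0$. Thus every $D\in M$ maps $V$ into the orthogonal complement of $V$ for the trace form on $\Sq W$, which is $kI$. Since also $D(I)=0$, the module $M$ embeds in $\Hom(V,kI)\cong V^*$. But $V^*$ is irreducible and has zero as a weight, because $a_1b_1-a_2b_2\in V$. So $M=0$.

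\subsection*{Step 3: $\Gamma=G$}
By Step~2,
\[
\dim G\le\dim\Gamma\le\dim\Lie(\Gamma)=\dim G.
\]
So $\Gamma$ is smooth, with identity component $G$. We finish by the usual argument, as in \cite{D}. Any $\theta\in\Gamma(k)$ normalizes $G$, and every automorphism of a group of type $G_2$ is inner \cite[Theorem~27.4]{H}. After multiplying $\theta$ by an element of $G(k)$, we may therefore assume that it centralizes $G$. Then $\theta$ fixes $I$ and, by Schur's lemma, acts on $V$ as a scalar $c\ne0$. By \eqref{p1}, $c^2=c$. Hence $\theta=1$, and $\Gamma=G$.\qed

\section{All invariant products on $V$}\label{sec:all}

Desmet also shows that the commutative invariant products on $V$ form a space of dimension two. Lemma~\ref{cyclic} gives this too, without assuming commutativity. Put
\[
P\odot Q=P\bullet Q\quad\text{in type }G_2,\qquad P\odot Q=P\bullet Q+3\,P*Q\quad\text{in type }F_4.
\]

\begin{proposition}
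The trace-free parts of $P\star Q$ and $P\odot Q$ form a basis of the space of $G$-equivariant bilinear maps $V\times V\to V$.
\end{proposition}

\begin{proof}
The element $u^2\odot v^2$ is $uv$ in type $G_2$ and $uv+6z^2$ in type $F_4$. In the latter case $m(u^2\odot v^2)=z+6\,z*z=0$, so $m(V\odot V)=0$ by Lemma~\ref{cyclic}. Thus $V\odot V\subset A$ in both types, and the two trace-free parts take values in $V$.

The nonzero operator $u^2\odot v^2$ kills $W_1$ and a nonzero vector of $W_0$. By \eqref{value}, $u^2\star v^2$ acts on $W_1$ and $W_0$ by different scalars. So these two operators and $I$ are linearly independent, and hence so are the two products.

For the upper bound, let $L$ be the centralizer in $G$ of the coroot $\alpha^\vee$. It preserves each $W_j$ and scales $u$ and $v$ by inverse factors. By Lemma~\ref{cyclic}, evaluation at $(u^2,v^2)$ embeds the space of equivariant products in the fixed space $V^L$.

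In type $G_2$, the group $L$ has semisimple type $A_1$, and the $W_j$ are irreducible of dimensions $1,2,1,2,1$. In type $F_4$, it has semisimple type $B_3$; the $W_{\pm1}$ are spin modules, and $W_0$ is the sum of $kz$ and the $7$-dimensional vector module. Both statements are read off from the weights, which also show that the summands are pairwise non-isomorphic.

A self-adjoint operator commuting with $L$ thus acts by a scalar on each summand, with the same scalar on $W_j$ and $W_{-j}$ for $j=1,2$. So $(\Sq W)^L$ is spanned by $E_0,E_1,E_2$, together with $z^2$ in type $F_4$. In that type $m(E_2)=2z\ne0$, so $\dim A^L\le3$ in both types. Since $A^L=kI\oplus V^L$, we get $\dim V^L\le2$.
\end{proof}

\end{document}
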